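\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}\newcommand{\PP}{\mathbf P}
\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The randomly forced quasi-geostrophic equation at small Rossby numbers: all periods and the sharp rate of averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
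We study the damped and randomly forced quasi-geostrophic equation on a periodic $\beta$-plane as $\beta\to\infty$. For every horizontal period and every Froude number we prove that its stationary measure converges to that of the resonant effective equation, uniformly in the viscosity $\kappa\in(0,1]$. Laws of solutions converge uniformly in $\kappa$ and in time. Kuksin and Maiocchi obtained the convergence of the actions, for parameters without strong resonances. For Diophantine parameters and a smooth force the error is $O(\beta^{-1})$, uniformly in $\kappa$ and in time. This rate is optimal, and it fails without an arithmetic condition. The proofs rest on an $\ell^2$ estimate for resonant triads of Rossby waves. It implies that the effective equation is exponentially mixing and has no cascade to high frequencies, even for $\kappa=0$.
\end{abstract}

\section{Introduction}
\subsection{Equations}
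On the torus $(x,y)\in\R/2\pi L\Z\times\R/2\pi\Z$ consider the equation for a stream function with zero mean,
\begin{equation}\label{qg}
(K-\Delta)\psi_t-\rho J(\psi,\Delta\psi)-\beta\psi_x
=\frac{d}{dt}\sum_k d_k\boldsymbol\beta^k(t)e^{ik\cdot(x,y)}-\kappa\Delta^2\psi+\Delta\psi .
\end{equation}
Here $L,\rho>0$, $K\ge0$, $0<\kappa\le1$ and $J(f,g)=f_xg_y-f_yg_x$. Wave vectors $k=(k_x,k_y)$ run over $(L^{-1}\Z\times\Z)\setminus\{0\}$. The real numbers $d_k=d_{-k}$ are non-zero. The $\boldsymbol\beta^k$ are complex Wiener processes with $\E|\boldsymbol\beta^k(t)|^2=2t$, independent apart from the relation $\boldsymbol\beta^{-k}=\bar{\boldsymbol\beta}^k$. This is the setting of Kuksin and Maiocchi \cite{KM}. Small Rossby numbers correspond to large $\beta$.

We work with the Fourier coefficients $q_k$ of $q=(K-\Delta)\psi$. Put
$$
m_k=\jp k^2=K+|k|^2,\qquad \lambda_k=-\frac{k_x}{m_k},\qquad
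\gamma_k=\frac{\kappa|k|^4+|k|^2}{m_k}.
$$
With $\Lambda=\mathrm{diag}(\lambda_k)$, $\Gamma=\mathrm{diag}(\gamma_k)$ and $W=(d_k\boldsymbol\beta^k)$, equation \eqref{qg} reads
\begin{equation}\label{eq}
dq=\big(-i\beta\Lambda q+B(q)-\Gamma q\big)dt+dW,
\end{equation}
where $B(q)=B(q,q)$ and
$$
B_j(f,g)=\sum_{k+l=j}\alpha(k,l)f_kg_l,\qquad
\alpha(k,l)=\frac\rho2\,(k\times l)\Big(\frac1{m_k}-\frac1{m_l}\Big).
$$
Let $H^s$ be the space of sequences with $q_{-k}=\bar q_k$ and $\|q\|_s^2=\sum m_k^s|q_k|^2<\infty$; it is the space $h^{s+2}$ of \cite{KM}. We write $H=H^0$ and $\|q\|=\|q\|_0$. Thus $\|q\|^2$ is the potential enstrophy and $\|q\|_{-1}^2$ is the energy. Set $D_s=2\sum m_k^sd_k^2$. As in \cite{KM}, we always assume that $D_0<\infty$. Then \eqref{eq} is well posed in $H$ and has a unique stationary measure $\mu^\beta_\kappa$ \cite[Theorem~2.1]{KM}.

\subsection{Effective equation and main results}
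A \emph{triple} is an ordered collection $(j,k,l)$ of wave vectors with $j+k+l=0$. It is \emph{resonant} if $\Omega=\lambda_j+\lambda_k+\lambda_l$ vanishes, and \emph{strongly resonant} if in addition $j_xk_xl_x\ne0$. Let $\cZ$ be the set of pairs $(L,K)$ which admit a strongly resonant triple. Split $B=R+B^{nr}$, where $R$ collects the terms of the resonant triples. The \emph{effective equation} is
\begin{equation}\label{eff}
dz=\big(R(z)-\Gamma z\big)dt+dW .
\end{equation}
It is to be compared with the interaction representation $a(t)=e^{i\beta\Lambda t}q(t)$.

For $(L,K)\notin\cZ$ it is proved in \cite{KM} that the stationary law of the actions converges to that for \eqref{eff}, uniformly in $\kappa$. The proof uses the splitting of \eqref{eff} into systems of complex dimension at most three. The set $\cZ$ is small, but it contains the cases most often studied. For instance, if $K=0$ and $L=1$, the triple
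\begin{equation}\label{ex}
(1,11),\quad(8,-34),\quad(-9,23)
\end{equation}
is strongly resonant. Its integer multiples show that $(L,0)\in\cZ$ for every rational $L$. For such parameters the splitting is lost and the resonances form a complicated arithmetic set, see \cite{BH,Kopp}. Our first theorem needs no condition on $(L,K)$.

Denote by $\dist_s$ the Kantorovich (Wasserstein-1) distance for the norm $\|\cdot\|_s$, and by $\cD\xi$ the law of $\xi$. In the two theorems $q(t)$ and $z(t)$ solve \eqref{eq} and \eqref{eff} with the same non-random initial condition $u\in H$. No constant depends on $\kappa$, $\beta$ or $t$.

\begin{mainthm}\label{t1}
Let $L>0$ and $K\ge0$ be arbitrary.

\noindent i) For $\kappa\in[0,1]$ equation \eqref{eff} is well posed in $H$ and has a unique stationary measure $\mu^0_\kappa$. Moreover,
$$
\dist_{-1}(\cD z(t),\mu^0_\kappa)\le C(\|u\|)e^{-ct},\qquad
\dist_{-1}(\mu^0_\kappa,\mu^0_0)\le C\sqrt\kappa .
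$$
ii) As $\beta\to\infty$, uniformly in $\kappa\in(0,1]$,
$$
\dist_0(\mu^\beta_\kappa,\mu^0_\kappa)\to0,\qquad
\sup_{t\ge0}\dist_0(\cD a(t),\cD z(t))\to0 .
$$
Also $\dist_0(\cD q(t),\mu^0_\kappa)\to0$ as $\min(t,\beta)\to\infty$, uniformly in $\kappa$.

\noindent iii) For some $\eta_*>0$ and all $\kappa\in[0,1]$ we have $\int e^{\eta_*\|q\|^2}d\mu^0_\kappa\le2$. If $D_s<\infty$, then $\int\|q\|_s^p\,d\mu^0_\kappa\le C_{s,p}$ for every $p\ge1$.
\end{mainthm}

Call $(L,K)$ \emph{Diophantine} with exponent $\tau\ge0$ if for all non-resonant triples
\begin{equation}\label{dio}
|\Omega|\ge c\,\max(\jp j,\jp k,\jp l)^{-\tau},\qquad c>0 .
\end{equation}
Exact resonances are allowed. By Lemma~\ref{l.dio} this holds for each $K$ and almost every $L$. It also holds whenever $L$ and $K$ are algebraic, so in particular for the square torus with $K=0$.

\begin{mainthm}\label{t2}
i) Assume \eqref{dio}, and let $D_s<\infty$ and $u\in H^s$ for $s=28+4\tau$. Then for $\beta\ge1$ and $\kappa\in(0,1]$
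$$
\dist_{-1}(\mu^\beta_\kappa,\mu^0_\kappa)+\sup_{t\ge0}\dist_{-1}(\cD a(t),\cD z(t))\le C\beta^{-1}.
$$
ii) If $(L,K)\notin\cZ$, then for every admissible force and every $\kappa\in(0,1]$
$$
\ell:=\liminf_{\beta\to\infty}\beta\,\dist_{-1}(\mu^\beta_\kappa,\mu^0_\kappa)>0 .
$$
iii) Let $K=0$, $d_k=e^{-|k|^2}$ and fix $\kappa\in(0,1]$. Then $\ell=\infty$ for a residual set of periods $L$.
\end{mainthm}

It is known that ergodic properties of an effective equation give convergence of full stationary measures \cite{KMnls} and make the averaging uniform in time \cite{HK}. These results are qualitative, and the dissipation there is fixed. The same is true of the fast rotation limits for the stochastic Navier--Stokes and primitive equations \cite{FM,LLM}. To get uniformity in $\kappa$ we have to prove mixing for the inviscid equation \eqref{eff} with an arbitrary damping. For the damped Euler equation itself, mixing was recently proved for bounded noise and large damping \cite{BFZ}.

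The main new tool is Lemma~\ref{l.tri}: the resonant triples define a bounded trilinear form on $\ell^2$. Estimates for convolutions restricted to a resonant set go back to \cite{BMN}. Our proof is a version of Zygmund's $L^4$ argument \cite{Zyg} for the quartic curves of resonant wave vectors, which for $K=0$ are studied in \cite{Kopp}. The proof of mixing, and the passage from finite to infinite time, follow the strategy of Hairer and Mattingly \cite{HM1,HM2}. To bound the high modes of \eqref{eq} without viscosity we use truncated Sobolev weights with a cubic correction, as in the $I$-method \cite{CKSTT}.

Two things are not proved here. We do not show that for a fixed $\beta$ equation \eqref{eq} mixes uniformly in $\kappa$. And for $s>0$ we get all polynomial moments of $\|q\|_s$, whereas for $(L,K)\notin\cZ$ Gaussian moments are obtained in \cite{KM}.

\medskip\noindent{\bf Notation.} The scalar product in $H^s$ is $\jp{\cdot,\cdot}_s$, with the index $0$ omitted. The projection to the modes with $\jp k\le N$ is $\Pi_N$, and $q^{>N}=q-\Pi_Nq$. A vector $k$ is \emph{zonal} if $k_x=0$. We set $\gamma=\inf_k|k|^2/m_k>0$, so that $\gamma\le\gamma_k\le Cm_k$. Constants may depend on $L,K,\rho$ and the force.

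\section{Preliminaries}
\subsection{A priori estimates}
For a triple we have $j\times k=k\times l=l\times j$. Hence
\begin{equation}\label{id}
\alpha(k,l)+\alpha(l,j)+\alpha(j,k)=0,\qquad
\frac{\alpha(k,l)}{m_j}+\frac{\alpha(l,j)}{m_k}+\frac{\alpha(j,k)}{m_l}=0 .
\end{equation}
So $B$, $R$ and their Galerkin truncations preserve enstrophy and energy. Since $|k\times l|\le|j|\min(|k|,|l|)$ and $|m_k-m_l|\le2|j|\max(|k|,|l|)$,
\begin{equation}\label{al}
|\alpha(k,l)|\le\frac{\rho\, m_j}{\jp k\jp l}\le C\jp j .
\end{equation}
If one vector of a triple has $\jp\cdot>N$, and $\jp k\le\jp l$, then $\jp l>N/2$ and $(\jp k\jp l)^{-1}\le CN^{-1/2}\jp k^{-3/2}$. As $\sum\jp k^{-3}<\infty$, Young's inequality gives
\begin{equation}\label{rem}
\sum_{\max(\jp j,\jp k,\jp l)>N}\frac{|\alpha(k,l)|}{m_j}|w_jf_kf_l|
\le CN^{-1/2}\|w\|\,\|f\|\,\|f^{>N/2}\| .
\end{equation}

Let $\cL^\beta$ and $\cL^0$ be the generators of \eqref{eq} and \eqref{eff}. Then
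$$
\cL^\beta=\beta\cA+\cL^0+B^{nr}\cdot\nabla,
$$
where $\cA$ is differentiation along the vector field $-i\Lambda q$. Let $Q=\mathrm{diag}(2d_k^2)$ be the covariance of $W$, and put $|\nabla F|_Q=\|Q^{1/2}\nabla F\|$. For both generators
\begin{equation}\label{ens}
\cL\|q\|^2\le-2\gamma\|q\|^2+D_0,\qquad \big|\nabla\|q\|^2\big|_Q^2\le4D_0\|q\|^2 .
\end{equation}
Set $\eta_*=\gamma/(2D_0)$ and $E_\eta(q)=e^{\eta\|q\|^2}$. Ito's formula for $\exp(\eta e^{\gamma(r-t)}\|q(r)\|^2)$, $0\le r\le t$, shows that
\begin{equation}\label{exp}
\E E_\eta(q(t))\le2\,\E E_{\eta e^{-\gamma t}}(q(0)),\qquad0<\eta\le\eta_* .
\end{equation}
In particular $\int E_{\eta_*}d\mu\le2$ for a stationary measure $\mu$. Besides, the process $\exp\eta_*(\|q(t)\|^2+\gamma\int_0^t\|q\|^2dr-D_0t)$ is a supermartingale. So if $\E E_{\eta_*}(q(0))<\infty$, then uniformly in $t\ge0$
\begin{equation}\label{exp2}
\E\exp\Big(p\int_t^{t+1}\!\|q\|\,dr\Big)\le C_p\quad\forall p,\qquad
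\PP\Big(\sup_{[t,t+1]}\|q\|^2\ge N\Big)\le Ce^{-\eta_*N}.
\end{equation}
These bounds hold for \eqref{eq} and for Galerkin truncations of \eqref{eff}.

\subsection{Geometry of the three-wave resonances}
Collinear triples do not contribute to $B$. Let $\cT$ be the set of non-collinear resonant triples. We need two elementary facts about $(j,k,l)\in\cT$.

(a) If $l$ is zonal, then $j_x=-k_x\neq0$, and resonance means $m_j=m_k$. Hence $j=(-k_x,k_y)$, $l=(0,-2k_y)$ and $\alpha(j,k)=0$.

(b) If $l$ is not zonal, then $(Lm_l)^{-1}\le|\lambda_l|\le\jp j^{-1}+\jp k^{-1}$. So $\jp l\le M$ implies $\jp j,\jp k,\jp l\le M':=2LM^2+M$.

\begin{lemma}\label{l.tri}
There is an absolute constant $C$ such that for all $L,K$ and all non-negative sequences $f,g,h$
$$
\sum_{(j,k,l)\in\cT}f_jg_kh_l\le C\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
$$
\end{lemma}
\begin{proof}
By (a), the triples with a zonal $l$ contribute at most $\|h\|_{\ell^\infty}\|f\|_{\ell^2}\|g\|_{\ell^2}$, and similarly for a zonal $j$ or $k$. It remains to treat the strongly resonant triples.

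Fix a non-zonal $k$ and write $b=k/2$, $j=p-b$, $l=-p-b$, $S=K+|p|^2+|b|^2$. Then $m_j=S-2p\cdot b$ and $m_l=S+2p\cdot b$. After clearing denominators, the equation $\Omega=0$ becomes
$$
S^2-m_kS-4(p\cdot b)^2+2m_k\,p_x\,(p\cdot b)/b_x=0 .
$$
Its left-hand side has the form $F_k(p)=|p|^4+G_k(p)-c_k$, where $G_k$ is a quadratic form and $c_k=3|b|^2(K+|b|^2)>0$. On each ray issuing from $p=0$ this polynomial has exactly one zero. Hence its real zeros form a closed curve $O_k$ in the $j$-plane, symmetric about the point $-k/2$. A bounded set has at most one centre of symmetry, so $O_k\ne O_{k'}$ for $k\ne k'$.

The curve $O_k$ is the real zero set of a polynomial of degree at most four which is irreducible over $\R$. Indeed, if $F_k$ is reducible, it is a product of two factors of the form $|p|^2+{}$(affine function). One of them is negative at $p=0$. Its zero set is a circle which meets every ray, and so equals $O_k$. For $k\neq k'$ the two irreducible polynomials are not proportional. By B\'ezout's theorem,
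\begin{equation}\label{bez}
\#(O_k\cap O_{k'})\le16,\qquad k\ne k' .
\end{equation}

Normalising $g,h$ and replacing both by $g+h$, we may assume that $g=h$. Let $\sigma_j=\sum g_kg_l$, the sum being over the strongly resonant triples $(j,k,l)$ with a given $j$. In $\sigma_j^2$ we bound the terms with $k\ne k'$ by
$g_kg_lg_{k'}g_{l'}\le\frac12(g_k^2g_{k'}^2+g_l^2g_{l'}^2)$.
The symmetry $k\leftrightarrow l$ and \eqref{bez} then give
$$
\sum_j\sigma_j^2\le\sum_{k,l}g_k^2g_l^2+\sum_{k\ne k'}g_k^2g_{k'}^2\,\#(O_k\cap O_{k'})\le17\|g\|_{\ell^2}^4 .
$$
The Cauchy--Schwarz inequality in $j$ completes the proof.
\end{proof}

\begin{lemma}\label{l.dio}
Condition \eqref{dio} holds with some $\tau$ if $L$ and $K$ are algebraic. For each $K\ge0$ it holds for almost all $L$.
\end{lemma}
\begin{proof}
Write $k=(k_1/L,k_2)$, and let $h$ be the largest of $\jp j,\jp k,\jp l$. Then $\lambda_k=-Lk_1/(k_1^2+L^2(k_2^2+K))$. So $|\Omega|\ge ch^{-6}|P|$, where the numerator $P$ of $\Omega/L$ is a polynomial in $(L^2,K)$ of bounded degree, with integer coefficients of size $O(h^5)$. Liouville's inequality gives the first assertion.

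Now fix $K$. If a non-resonant triple has a zonal vector $l$, then $m_j-m_k$ is a non-zero integer and $|\Omega|\ge ch^{-4}$. If it has none, $P$ is a polynomial of degree at most two in $L^2$, with constant term $\pm\frac12j_1k_1l_1(j_1^2+k_1^2+l_1^2)$ of modulus at least one. By the Remez inequality, the values of $L^2$ in a fixed compact interval for which $|P|<h^{-10}$ have measure $O(h^{-5})$. This is summable over all triples, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Estimates for the resonant nonlinearity}
Lemma~\ref{l.tri} and \eqref{al} imply
\begin{equation}\label{bil}
\|R(f,g)\|_{-1}\le C\|f\|\,\|g\| .
\end{equation}
Symmetrising in $j,k$ and using \eqref{id}, we find
$$
\jp{R(z+w)-R(z),w}_{-1}=2\jp{R(z,w),w}_{-1}=-\sum_{\cT}\frac{\alpha(j,k)}{m_l}w_jw_kz_l .
$$
The coefficient is at most $\rho/(\jp j\jp k)$ in modulus, and by (a) it vanishes for zonal $l$. So Lemma~\ref{l.tri} and (b) give, for any $M$,
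\begin{align}
|\jp{R(z,w),w}_{-1}|&\le C\|z\|\,\|w\|_{-1}^2,\label{st}\\
|\jp{R(z,w),w}_{-1}|&\le C\|z^{>M}\|\,\|w\|_{-1}^2+C\|z\|\,\|\Pi_{M'}w\|_{-1}^2 .\label{fp}
\end{align}

A \emph{weight of order} $s>0$ is a positive non-decreasing function $\phi(r)$, $r>0$, such that $r^{-2s}\phi(r)$ is non-increasing. We write
$$
\phi_k=\phi(\jp k),\qquad X_\phi(q)=\sum\phi_k|q_k|^2,\qquad D_\phi=2\sum\phi_kd_k^2 .
$$
Then $|\nabla X_\phi|_Q^2\le4D_\phi X_\phi$. If $j=k+l$, then $\phi_j\le4^s\max(\phi_k,\phi_l)$. So by \eqref{al}
\begin{equation}\label{tame}
|B_j(q)|\le C\jp j\|q\|^2,\qquad
\phi_j^{1/2}|B_j(q)|\le C_s\jp j\,\|q\|\,X_\phi^{1/2}.
\end{equation}
The derivative of $X_\phi$ along $B$ equals $\frac23\sum\Sigma_\phi\,q_jq_kq_l$, summed over all triples, where
$$
\Sigma_\phi=\phi_j\alpha(k,l)+\phi_k\alpha(l,j)+\phi_l\alpha(j,k)
=(\phi_j-\phi_k)\alpha(k,l)+(\phi_l-\phi_k)\alpha(j,k).
$$
This expression is symmetric, so let $\jp j\le\jp k\le\jp l$; then $\jp l\le\jp k+\jp j$. For $r\le r'$ we have $\phi(r')-\phi(r)\le2s\,\phi(r')\log(r'/r)$. By \eqref{al}, $|\alpha(k,l)|\le\rho m_j/m_k$ and $|\alpha(j,k)|\le4\rho\jp k/\jp j$. Therefore
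\begin{equation}\label{sig}
|\Sigma_\phi|\le Cs\,\phi_l\le Cs2^s(\phi_k\phi_l)^{1/2}.
\end{equation}
By (a), $\Sigma_\phi$ vanishes on resonant triples with a zonal vector. Applying Lemma~\ref{l.tri}, and for the second inequality also (b), we get
\begin{align}
\cL^0X_\phi&\le\big(-2\gamma+Cs2^s\|q\|\big)X_\phi+D_\phi,\label{fl1}\\
\cL^0X_\phi&\le\big(-2\gamma+C_s\|q^{>M}\|\big)X_\phi+C_s\phi(M')\|q\|^3+D_\phi .\label{fl2}
\end{align}
The factor $s$ in \eqref{fl1} is what replaces viscosity below.

\section{Averaging for equation \eqref{eq}}
\subsection{Properties of the effective equation}
In this and the next subsection $\kappa\in[0,1]$. A solution of \eqref{eff} is an adapted process with paths in $C([0,T];H^{-1})\cap L^\infty(0,T;H)$, for all $T$, which satisfies the equation componentwise.

Let $z^n$ solve \eqref{eff} with $R(z)$ replaced by $\Pi_nR(\Pi_nz)$. This is a finite-dimensional system plus independent Ornstein--Uhlenbeck processes. By \eqref{rem} and \eqref{st}, the difference $w=z^{n'}-z^n$, $n'>n$, satisfies
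$$
\tfrac d{dt}\|w\|_{-1}^2\le C\|z^n\|\,\|w\|_{-1}^2+Cn^{-1/2}(\|z^n\|+\|z^{n'}\|)^3 .
$$
In view of \eqref{exp} and \eqref{exp2}, the $z^n$ converge in mean square in $C([0,T];H^{-1})$. Each $R_k$ is continuous on $H^{-1}$ by \eqref{al}, so the limit is a solution. It inherits \eqref{exp} and \eqref{exp2} by Fatou's lemma, and it is unique by \eqref{st}. Let $P_t$ be the Markov semigroup of \eqref{eff}.

The next lemma says that the enstrophy of the high modes is small on average, with exponential bounds.

\begin{lemma}\label{l.theta}
Let $A>0$ and $0<\eta\le\eta_*/4$. There are $\delta\in(0,1)$ and $M$ such that the functions
$$
Y=(\delta^2+X_{\phi^0})^{1/2},\quad \phi^0(r)=\min(1,r/M)^{2\delta},\qquad\Theta=\eta\|q\|^2+AY
$$
satisfy $\|q^{>M}\|\le Y\le\|q\|+1$ and
\begin{equation}\label{theta}
e^{-\Theta}\cL^0e^\Theta\le-\gamma\eta\|q\|^2-\tfrac12\gamma AY+\tfrac14\gamma .
\end{equation}
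The same holds for the Galerkin truncations of \eqref{eff}.
\end{lemma}
\begin{proof}
The weight $\phi^0$ has order $\delta$. Given $\delta$, choose $M$ so large that $D_{\phi^0}\le\delta^2$. By concavity $\cL^0Y\le\cL^0X_{\phi^0}/(2Y)$. So \eqref{fl1} gives $\cL^0Y\le-\gamma Y+C_1\delta(1+\|q\|^2)$, with $C_1$ independent of $\delta$ and $M$. Also $|\nabla Y|_Q\le\delta$. For later use we keep only the weaker bounds
\begin{equation}\label{Y}
\cL^0Y\le-\tfrac12\gamma Y+2C_1\delta(1+\|q\|^2),\qquad|\nabla Y|_Q\le2\delta .
\end{equation}
The left-hand side of \eqref{theta} is $\cL^0\Theta+\frac12|\nabla\Theta|_Q^2$. By \eqref{ens} and \eqref{Y} it is at most
$$
(-2\gamma\eta+4\eta^2D_0+2C_1A\delta)\|q\|^2-\tfrac12\gamma AY+\eta D_0+2C_1A\delta+4A^2\delta^2 .
$$
Since $\eta D_0\le\gamma/8$, it remains to take $\delta$ small.
\end{proof}

\subsection{Mixing for the effective equation}
\begin{proposition}\label{p.mix}
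If $F$ is $1$-Lipschitz on $H^{-1}$, then for $u,u'\in H$, $t\ge0$ and $\kappa\in[0,1]$
$$
|P_tF(u)-P_tF(u')|\le Ce^{-ct}\|u-u'\|_{-1}\big(E_{\eta_*/2}(u)+E_{\eta_*/2}(u')\big).
$$
\end{proposition}
\begin{proof}
It suffices to prove this for $C^1$ functions and for the Galerkin systems in $\Pi_nH$, with constants independent of $n$. We suppress $\Pi_n$ in the notation. Write $|DG|$ for the norm of a differential dual to $\|\cdot\|_{-1}$, and put $\eta=\eta_*/8$.

\emph{Step 1: a gradient estimate.} Let $z$ be the solution with $z(0)=u$, and let
$$
\dot w=-\Gamma w+2R(z,w)-\nu\Pi_{M'}w,\qquad \|w(0)\|_{-1}=1 .
$$
By \eqref{fp} and the inequality $C\|z\|-2\nu\le C^2\|z\|^2/(8\nu)$,
$$
\tfrac d{dt}\|w\|_{-1}^2\le\big(-2\gamma+C_2\|z^{>M}\|+C_2\nu^{-1}\|z\|^2\big)\|w\|_{-1}^2,
$$
where $C_2$ does not depend on $M$ or $\nu$. Take $M$ from Lemma~\ref{l.theta} with parameters $A=2C_2/\gamma$ and $\eta/2$, and take $\nu=2C_2/(\gamma\eta)$. By \eqref{theta}, the process $e^{\gamma t+\Theta(z(t))}\|w(t)\|_{-1}^2$ is a supermartingale. Hence $\E\|w(t)\|_{-1}^2\le Ce^{-\gamma t}E_\eta(u)$.

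The derivative of $z(t)$ in $u$ in the direction $w(0)$ equals $w(t)$ plus the derivative of $z(t)$ under the adapted shift of $W$ by $\nu\int_0^\cdot\Pi_{M'}w\,dr$. Integration by parts on the Wiener space, as in \cite{HM1}, gives
$$
DP_tG(u)w(0)=\E\,DG(z(t))w(t)+\E\,G(z(t))\int_0^t\jp{\nu Q^{-1}\Pi_{M'}w,dW}.
$$
The operator $Q^{-1}\Pi_{M'}$ is bounded because all $d_k\ne0$. By the Ito isometry,
$$
|DP_tG|\le CE_{\eta/2}\big[(P_tG^2)^{1/2}+e^{-\gamma t/2}(P_t|DG|^2)^{1/2}\big].
$$
Let $|G|\le\theta E_{3\eta}$ and $|DG|\le\theta'E_\eta$, and let $e^{-\gamma t_1}=1/6$. Then \eqref{exp} implies
\begin{equation}\label{df}
|DP_tG|\le C(\theta+e^{-\gamma t/2}\theta')\cdot
\begin{cases}E_{4\eta},&t\ge0,\\E_\eta,&t\ge t_1.\end{cases}
\end{equation}

\emph{Step 2: irreducibility.} We claim that for any $r,\eps>0$ there are $T,p>0$ such that $\PP(\|z(T)\|\le\eps)\ge p$ whenever $\|u\|\le r$. Put $\zeta(t)=\int_0^te^{-\Gamma(t-t')}\Pi_{n_1}dW(t')$ and $y=z-\zeta$. By \eqref{id} and \eqref{al},
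$$
|\jp{R(z),y}|=|\jp{R(z),\zeta}|\le C_{n_1}\|\zeta\|\,\|z\|^2 .
$$
The process $y$ is driven by $W^{>n_1}$, which is independent of $\Pi_{n_1}W$. Let $\E'$ be the conditional expectation given $\Pi_{n_1}W$. Then
$$
\tfrac d{dt}\E'\|y\|^2\le-2\gamma\E'\|y\|^2+C_{n_1}\|\zeta\|\,\E'\|y+\zeta\|^2+2\sum_{\jp k>n_1}d_k^2 .
$$
On the event $\{\sup_{[0,T]}\|\Pi_{n_1}W\|\le\eps_1\}$ we have $\|\zeta\|\le C_{n_1}\eps_1$. Choosing $T$ and $n_1$ large and then $\eps_1$ small, we get $\E'\|z(T)\|^2\le\eps^2/2$ on this event. Its probability is positive, and the claim follows.

Now let $z,z'$ be independent solutions starting from $u$ and $0$. Let $\sigma$ be the first time when both have norm at most $\eps$. By \eqref{ens} and the Foster--Lyapunov argument (see \cite[Chapter~3]{KS}), the pair returns to a fixed ball, and the return times have uniform exponential tails. With the claim and the strong Markov property, this shows that $\PP(\sigma>t)\to0$ as $t\to\infty$, uniformly in $n$, $\kappa$ and bounded $u$.

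\emph{Step 3: contraction.} Set $\|G\|_*=\sup|DG|/E_\eta$. Let $\|G\|_*\le1$ and $G(0)=0$, so that $|G|\le CE_{2\eta}$. By \eqref{df}, all the functions $P_tG$ are $C$-Lipschitz on $\{\|u\|\le1\}$, and $\|P_tG\|_*\le C$ for $t\ge t_1$. The strong Markov property at time $\sigma$ and \eqref{exp} give, for $\eps\le1$,
$$
|P_tG(u)-P_tG(0)|\le C\eps+CE_{2\eta}(u)\PP(\sigma>t)^{1/2}.
$$
So by Step 2, $|P_tG-P_tG(0)|\le\theta(t)E_{3\eta}$, where $\theta(t)\to0$ uniformly in $G,n,\kappa$. Applying \eqref{df} to $P_tG-P_tG(0)$ we obtain
$$
\|P_{2t}G\|_*\le C\big(\theta(t)+e^{-\gamma t/2}\big)\le\tfrac12
$$
for a suitable fixed $t$. Iterating and using \eqref{df} once more, we get $|DP_tF|\le Ce^{-ct}E_{4\eta}$ for all $t$. As $E_{4\eta}$ is convex, the assertion follows.
\end{proof}

\begin{corollary}\label{c.tel}
Let $y(t)$ be an adapted process with $\sup_t\E E_{\eta_*}(y(t))\le C$. For $t_0\ge0$ let $z^{t_0}$ solve \eqref{eff} with $z^{t_0}(t_0)=y(t_0)$. Assume that $\E\|y(t)-z^{t_0}(t)\|_{-1}^2\le\eps^2$ whenever $0\le t-t_0\le1$. Then
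$$
\sup_{t\ge0}\dist_{-1}\big(\cD y(t),P_t^*\cD y(0)\big)\le C'\eps .
$$
\end{corollary}
\begin{proof}
Let $t_i=\min(i,t)$ and let $F$ be $1$-Lipschitz. Then $\E F(y(t))-\E P_tF(y(0))$ equals
$$
\sum_{0\le i<t}\E\big[P_{t-t_{i+1}}F(y(t_{i+1}))-P_{t-t_{i+1}}F(z^{t_i}(t_{i+1}))\big].
$$
By Proposition~\ref{p.mix} and the Cauchy--Schwarz inequality, the $i$-th term is at most $Ce^{-c(t-t_{i+1})}\eps$ in modulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}, i)]
By Proposition~\ref{p.mix} and \eqref{exp}, the laws $P_t^*\delta_0$ form a Cauchy family in $\dist_{-1}$. Their limit $\mu^0_\kappa$ satisfies $\int E_{\eta_*}d\mu_\kappa^0\le2$. The same proposition shows that $\mu^0_\kappa$ is stationary and attracts all solutions exponentially. Hence it is unique.

Let $y$ solve \eqref{eff} with viscosity $\kappa$, let $z$ solve it with viscosity zero, and put $w=y-z$. The two values of $\gamma_k$ differ by at most $\kappa m_k$. So by \eqref{st}
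$$
\tfrac d{dt}\|w\|_{-1}^2\le C\|z\|\,\|w\|_{-1}^2+2\kappa\|y\|\,\|w\| .
$$
By \eqref{exp2}, Corollary~\ref{c.tel} applies with $\eps=C\sqrt\kappa$. Letting $t\to\infty$ we get the last estimate in i).
\end{proof}

The rotations $e^{i\theta\Lambda}$ commute with $R$ and $\Gamma$ and preserve the law of $W$. By uniqueness,
\begin{equation}\label{rot}
e^{i\theta\Lambda}\circ\mu^0_\kappa=\mu^0_\kappa,\qquad\theta\in\R .
\end{equation}

\subsection{Averaging for the initial-value problem and for stationary solutions}
From now on $\kappa\in(0,1]$, and $q(t)$ is either a stationary solution of \eqref{eq} or the solution with $q(0)=u$. Let $\omega(n)$ be the minimum of $1$ and the numbers $|\Omega|$ over the non-resonant triples with $\jp j,\jp k,\jp l\le n$. For large $\beta$ let $N=N(\beta)$ be the largest integer such that
\begin{equation}\label{N}
N^{14}\le\beta\,\omega(N^2).
\end{equation}
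Then $N\to\infty$ as $\beta\to\infty$. Under \eqref{dio} we have $N\ge c\beta^{1/(14+2\tau)}$.

The following lemma, proved in Section~\ref{s.pf}, shows that up to the frequency $N(\beta)$ solutions of \eqref{eq} are as smooth as the force, whatever the viscosity.

\begin{lemma}\label{l.key}
Let $\phi$ be a weight with $D_\phi<\infty$ (and $X_\phi(u)<\infty$ if $q(0)=u$). Put $\phi^N(r)=\phi(\min(r,N))$. Then for each $p\ge1$
$$
\E X_{\phi^N}(q(t))^p\le C,
$$
where $C$ does not depend on $t\ge0$, $\kappa\in(0,1]$ or $\beta$.
\end{lemma}

The process $a(t)=e^{i\beta\Lambda t}q(t)$ satisfies $|a_k|=|q_k|$ and
$$
da=\big(R(a)+\cR(a,\beta t)-\Gamma a\big)dt+d\widetilde W,\qquad
\cR(a,\theta)=e^{i\theta\Lambda}B^{nr}(e^{-i\theta\Lambda}a).
$$
Here $\widetilde W=\int e^{i\beta\Lambda t}dW$ is a Wiener process with the same law as $W$.

\begin{proposition}\label{p.av}
Set $\eps_\beta=N(\beta)^{-1/4}$ in general, and $\eps_\beta=\beta^{-1}$ under the assumptions of Theorem~\ref{t2}, i). Then
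$$
\sup_{t\ge0}\dist_{-1}\big(\cD a(t),P_t^*\cD a(0)\big)\le C\eps_\beta .
$$
\end{proposition}
\begin{proof}
Take $s=0$ in the first case and $s=28+4\tau$ in the second, and put
$Z=1+\sum\min(\jp k,N)^{2s}|a_k|^2$.
All moments of $Z$ are bounded uniformly in $t,\kappa,\beta$, by \eqref{exp} or by Lemma~\ref{l.key}. Fix $t_0$. Let $z$ solve \eqref{eff} with the noise $\widetilde W$ and $z(t_0)=a(t_0)$. For $t_0\le t\le t_0+1$ define
$$
\xi(t)=\int_{t_0}^te^{-\Gamma(t-r)}\,\Pi_N\cR(\Pi_Na(r),\beta r)\,dr .
$$
The component $\xi_j$ is a sum of the terms
$$
\alpha(k,l)\int_{t_0}^te^{-i\beta\Omega r}e^{-\gamma_j(t-r)}a_k(r)a_l(r)\,dr,
\qquad k+l=j,\quad\Omega=\lambda_k+\lambda_l-\lambda_j\ne0 .
$$
We integrate by parts, taking the primitive of $e^{-i\beta\Omega r}$. For $\jp k\le N$ we have $|a_k|\le\jp k^{-s}Z^{1/2}$ and $|d_k|\le C\jp k^{-s}$. By \eqref{tame} the drift of $a_k$ is at most $C\jp k^{2-s}Z$. The product $a_ka_l$ has no Ito correction, since $k\ne-l$. Let $h=\max(\jp k,\jp l)$; then $|\alpha|\le Ch$ and $\gamma_j\le Ch^2$. Using the Burkholder--Davis--Gundy inequality for the stochastic integrals, we see that the $L^p$-norm of the term above is at most $C_ph^{3-s}/(\beta|\Omega|)$.

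Now sum over $k,l$. In the first case we get $C_pN^7/(\beta\omega(N))\le C_pN^{-7}$. In the second case the series $\sum h^{3+\tau-s}$ converges. In both cases
\begin{equation}\label{xi}
\E\|\xi(t)\|^p\le C_p\eps_\beta^p,\qquad p\ge1 .
\end{equation}

The process $w=a-\xi-z$ vanishes at $t_0$ and satisfies
$$
\dot w=-\Gamma w+[R(z+w)-R(z)]+[R(a)-R(a-\xi)]+[\cR(a,\beta t)-\Pi_N\cR(\Pi_Na,\beta t)] .
$$
Take the scalar product with $w$ in $H^{-1}$, and estimate the three brackets by \eqref{st}, \eqref{bil} and \eqref{rem} respectively. This gives
\begin{gather*}
\tfrac d{dt}\|w\|_{-1}^2\le C(1+\|z\|)\|w\|_{-1}^2+Cg,\\
g=(\|a\|+\|\xi\|)^2\|\xi\|^2+N^{-1/2}(\|a\|+\|\xi\|+\|z\|)\,\|a\|\,\|a^{>N/2}\| .
\end{gather*}
Here $\|a^{>N/2}\|\le CN^{-s}Z^{1/2}$, and $N^{-1/2-s}\le C\eps_\beta^2$ in both cases. So $\E g^2\le C\eps_\beta^4$. By Gronwall's lemma, \eqref{exp2} and the Cauchy--Schwarz inequality, $\E\|w(t)\|_{-1}^2\le C\eps_\beta^2$. In view of \eqref{xi}, Corollary~\ref{c.tel} applies to $y=a$.
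\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}, ii), iii) and Theorem~\ref{t2}, i)]
For $q(0)=u$, Proposition~\ref{p.av} says that $\dist_{-1}(\cD a(t),\cD z(t))\le C\eps_\beta$. Rotations are isometries, so by \eqref{rot}
$$
\dist_{-1}(\cD q(t),\mu^0_\kappa)=\dist_{-1}(\cD a(t),\mu^0_\kappa)\le C(\eps_\beta+e^{-ct}).
$$
The same inequality holds for a stationary solution. Letting $t\to\infty$ there, we get $\dist_{-1}(\mu^\beta_\kappa,\mu^0_\kappa)\le C\eps_\beta$. This proves Theorem~\ref{t2}, i) for large $\beta$; for bounded $\beta$ it follows from \eqref{exp}. It also proves Theorem~\ref{t1}, ii) with $\dist_{-1}$ in place of $\dist_0$.

Let $\beta\to\infty$ in Lemma~\ref{l.key}. By Fatou's lemma,
\begin{equation}\label{mom}
\E X_\phi(z(t))^p\le C,\qquad\int X_\phi^p\,d\mu^0_\kappa\le C,
\end{equation}
uniformly in $t$ and $\kappa\in(0,1]$. The second bound extends to $\kappa=0$ by Theorem~\ref{t1}, i). Taking $\phi=r^{2s}$ we obtain iii).

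Finally, there is an unbounded weight with $D_\phi+X_\phi(u)<\infty$. One may take $\phi(r)=1+\sum_i\min(1,r/r_i)^2$, where $r_i\to\infty$ sufficiently fast. By Lemma~\ref{l.key} and \eqref{mom}, any two of the measures in ii) satisfy
$$
\dist_0\le n\dist_{-1}+C\phi(n)^{-1/2},\qquad n\le N(\beta).
$$
Hence they also converge in $\dist_0$.
\end{proof}

\subsection{Optimality of the rate}
We prove Theorem~\ref{t2}, ii) and iii). Fix $\kappa$, omit it from the notation, and let $(L,K)\notin\cZ$. Write $\mu(F)=\int F\,d\mu$.

Consider a non-collinear triple such that $j_xk_xl_x\ne0$ and $|j_y|,|k_y|,|l_y|$ are distinct and non-zero. Then $\Omega\ne0$. Let $\chi$ be a smooth compactly supported function equal to one near zero, and put
$$
F_r=q_jq_kq_l\,\chi\big((|q_j|^2+|q_k|^2+|q_l|^2)/r\big).
$$
We have $\cA F_r=-i\Omega F_r$, and so $\mu^0(F_r)=0$ by \eqref{rot}. Stationarity gives $\mu^\beta(\cL^\beta F_r)=0$ and $\mu^0(\cL^0F_r)=0$. By Theorem~\ref{t1} and the uniform moment bounds,
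$$
i\beta\Omega\,\mu^\beta(F_r)=\mu^\beta(\cL^0F_r+B^{nr}\cdot\nabla F_r)\longrightarrow S_r:=\mu^0(B^{nr}\cdot\nabla F_r).
$$
Therefore
\begin{equation}\label{low}
\ell\ge\frac{|S_r|}{|\Omega|\Lip F_r}.
\end{equation}
As $r\to\infty$, $S_r$ tends to $S=\mu^0(B^{nr}\cdot\nabla(q_jq_kq_l))$, which we now compute.

For $n\ge0$ form a block from the non-zonal modes with $|k_y|=n$ and, if $n\geq1$, the modes $(0,\pm2n)$. Let the remaining zonal modes form one more block. By (a), in \eqref{eff} the blocks evolve independently, and each of them is invariant under $q_k\mapsto e^{i\theta k_x}q_k$. So $\mu^0$ is a product over the blocks, and each factor has this invariance.

Consider a moment $\mu^0(q_{k'}q_{l'}q_kq_l)$ with $k'+l'=j$. It vanishes unless $\{k',l'\}=\{(-k_x,\pm k_y),(-l_x,\pm l_y)\}$. As $k_y$, $l_y$ and $k_y+l_y$ are non-zero, the relation $k'+l'=j$ forces $\{k',l'\}=\{-k,-l\}$. With $e_k=\mu^0(|q_k|^2)$ this yields
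$$
S=2e_je_ke_l\Big(\frac{\alpha(k,l)}{e_j}+\frac{\alpha(l,j)}{e_k}+\frac{\alpha(j,k)}{e_l}\Big).
$$
Here $e_k>0$ since $d_k\neq0$. Thus $S=0$ if and only if the three points $\pi_k=(1/m_k,1/e_k)$, $\pi_j$ and $\pi_l$ lie on a line.

To prove ii), take $j=(1/L,1)$ and $k^i=(i/L,i+1)$, and use the triples $(j,k^i,-k^{i+1})$, $i\ge1$. Suppose that $S=0$ for all of them. Since $m_{k^i}>m_j$, all points $\pi_{k^i}$ then lie on one non-vertical line through $\pi_j$. So the numbers $1/e_{k^i}$ are bounded, which contradicts $\sum e_k<\infty$. Hence $S\ne0$ for some triple, and \eqref{low} gives $\ell>0$.

In case iii) the coefficients $d_k$ are radial. By (a), the field $R$ is divergence-free and preserves the zonal modes and the sums $|q_{(k_x,k_y)}|^2+|q_{(k_x,-k_y)}|^2$. So $\mu^0$ is the Gaussian stationary measure of the linear part of \eqref{eff}, and $1/e_k=(1+\kappa m_k)e^{2m_k}$. This is a strictly convex function of $1/m_k$. Hence $S\ne0$ whenever $m_j,m_k,m_l$ are distinct.

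Let $L_0$ be rational. A multiple of \eqref{ex} is a resonant triple for $L_0$. Keep its integer labels and let $L\to L_0$ with $(L,0)\notin\cZ$. Then $\Omega\to0$, while $S$ has a non-zero limit. The convergence $S_r\to S$ is uniform for $L$ near $L_0$, since the moments of $\mu^0$ are uniformly bounded. So \eqref{low} with a large fixed $r$ shows that $\ell\to\infty$. The set of $L$ with $(L,0)\in\cZ$ is countable \cite[Section~2.2]{KM}. Thus for each $n$ the set $\{\ell>n\}$ contains an open dense set with countably many points removed. This proves iii). \qed

\section{Proof of Lemma~\ref{l.key}}\label{s.pf}
We may assume that $\beta$, and so $N$, is large. In the first two steps all inequalities are stated in the domain $\{\|q\|^2\le N\}$.

\emph{Step 1: a corrector.} Let $\varphi$ be a weight of order $s$ which is constant on $[N,\infty)$, and let $X=X_\varphi$. Define the real polynomial
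$$
\Phi=\frac2{3\beta}\sum\frac{\Sigma_\varphi}{i\Omega}\,q_jq_kq_l ,
$$
where the sum is over the non-collinear non-resonant triples with $\jp j,\jp k,\jp l\le N^2$. We claim that
\begin{equation}\label{cor}
|\Phi|+|\cL^\beta(X+\Phi)-\cL^0X|\le CN^{-1/2}X,\qquad
|\nabla\Phi|_Q\le CN^{-1}(X+X^{1/2}),
\end{equation}
where $C$ depends on $\varphi$ only through $s$ and an upper bound for $D_\varphi$.

Since $\cA X=0$ and $\cA(q_jq_kq_l)=-i\Omega q_jq_kq_l$,
$$
\cL^\beta(X+\Phi)-\cL^0X=\frac23\sum\nolimits'\Sigma_\varphi\,q_jq_kq_l+(\cL^\beta-\beta\cA)\Phi ,
$$
where $\sum'$ is over the non-resonant triples having a vector with $\jp\cdot>N^2$. Order each triple so that $\jp j\le\jp k\le\jp l$. In $\sum'$ we have $\jp k>N^2/2\ge N$, so $\varphi_k=\varphi_l$ and $\Sigma_\varphi=(\varphi_j-\varphi_k)\alpha(k,l)$. This vanishes unless $\jp j<N$, and then by \eqref{al} it is at most $CN^{-2}\varphi_k$ in modulus. As $\sum_{\jp j<N}|q_j|\le CN\|q\|$, the sum $\sum'$ is at most $CN^{-1/2}X$.

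The polynomial $\Phi$ has at most $CN^8$ monomials. By \eqref{sig} and \eqref{N}, their coefficients are bounded by $CN^{-14}(\varphi_k\varphi_l)^{1/2}$. They produce no Ito corrections, since no two vectors of a triple are opposite. By \eqref{tame}, for $\jp k\le N^2$,
$$
|B_k|+\gamma_k|q_k|\le CN^{9/2},\qquad
\varphi_k^{1/2}\big(|B_k|+\gamma_k|q_k|\big)\le CN^4X^{1/2}.
$$
Also $|q_k|\le N^{1/2}$, $\varphi_k^{1/2}|q_k|\le X^{1/2}$ and $\varphi_k^{1/2}|d_k|\le C$. So each monomial contributes at most $CN^{-9}X$ to $\Phi$ and to $(\cL^\beta-\beta\cA)\Phi$, and at most $CN^{-9}(X+X^{1/2})$ to $|\nabla\Phi|_Q$. This proves \eqref{cor}.

\emph{Step 2: a Lyapunov function.} Let $s$ be the order of $\phi$ and $C_s$ the constant in \eqref{fl2}. Apply Lemma~\ref{l.theta} with $A=4pC_s/\gamma$ and $\eta=\eta_*/4$, and let $N\ge M$. Let $\Phi^0$ and $\Phi$ be the correctors for the weights $\phi^0$ and $\phi^N$. Put
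$$
\widetilde Y=(Y^2+\Phi^0)^{1/2},\quad\widetilde\Theta=\eta\|q\|^2+A\widetilde Y,\quad
Z=1+X_{\phi^N},\quad\widetilde Z=Z+\Phi,\quad V=\widetilde Z^pe^{\widetilde\Theta}.
$$
By \eqref{cor}, both $\widetilde Y/Y$ and $\widetilde Z/Z$ are $1+O(N^{-1/2})$. Repeat the calculation which led to \eqref{Y}, using \eqref{cor} and $X_{\phi^0}\le N$. For large $N$ it shows that $\cL^\beta\widetilde Y$ and $|\nabla\widetilde Y|_Q$ are bounded by the right-hand sides of \eqref{Y}. Hence $e^{-\widetilde\Theta}\cL^\beta e^{\widetilde\Theta}$ is bounded by the right-hand side of \eqref{theta}. Next, by \eqref{fl2} and \eqref{cor},
\begin{gather*}
\cL^\beta\widetilde Z\le(-2\gamma+C_sY+CN^{-1/2})Z+C(1+\|q\|^3),\\
|\nabla\widetilde Z|_Q\le C(Z^{-1/2}+N^{-1})Z,\qquad
|\nabla\widetilde\Theta|_Q\le C(1+\|q\|)\le CN^{1/2}.
\end{gather*}
By Ito's formula and the choice of $A$, for large $N$,
$$
\frac{\cL^\beta V}{V}\le-\tfrac54\gamma+C(1+\|q\|^3)Z^{-1/2}.
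$$
The last term is at most $\gamma/4$ unless $Z\le C(1+\|q\|)^6$. Since $e^{\widetilde\Theta}\le CE_{\eta_*/2}$, we conclude that
\begin{equation}\label{V}
\cL^\beta V\le-\gamma V+CE_{\eta_*}(q).
\end{equation}

\emph{Step 3: conclusion.} Let $t_0=\max(t-N,0)$, and let $\sigma$ be the first time $r\ge t_0$ at which $\|q(r)\|^2\ge N$. By \eqref{exp2}, $\PP(\sigma\le t)\le CNe^{-\eta_*N}$. We always have $Z\le CN^{2s}(1+\|q\|^2)$, so
$$
\E\big[Z(q(t))^p;\ \sigma\le t\big]\le CN^{2sp}\,\PP(\sigma\le t)^{1/2}\le C .
$$
Apply Ito's formula to $e^{\gamma r}V(q(r))$ on $[t_0,\min(t,\sigma)]$. By \eqref{V} and \eqref{exp},
$$
\E\big[V(q(t));\ \sigma>t\big]\le e^{-\gamma(t-t_0)}\,\E\big[V(q(t_0));\ \sigma>t_0\big]+C .
$$
If $t\ge N$, the first term on the right is at most $CN^{2sp}e^{-\gamma N}\le C$. This covers the stationary solution, for which we may take any $t$. If $t<N$ and $q(0)=u$, that term is at most $C(1+X_\phi(u))^pE_{\eta_*}(u)$. Since $Z^p\le CV$ on $\{\sigma>t\}$, the lemma is proved. \qed

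\end{document}
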